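\documentclass[12pt, notitlepage]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{A short proof of Radziwi\l\l's structure theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Radziwi\l\l's structure theorem describes what the large deviations of an
additive function reveal about its values on the primes. We give a short
proof whose only outside ingredients are the prime number theorem and
Esseen's smoothing inequality. We also correct the last part of the theorem:
the large deviations determine the function except for the sign of its
value at $2$.
\end{abstract}

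\subjclass[2020]{Primary: 11N64, Secondary: 11N60, 11K65, 60F10}
\maketitle

\section{Introduction.}

Let $f$ be real and strongly additive, so that $f(n)=\sum_{p\mid n}f(p)$.
If divisibility by different primes were independent, as it is in Kac's
model, then on the integers up to $x$ the mean and variance of $f$ would be
\[
\mu_f=\sum_{p\le x}\frac{f(p)}{p}
\qquad\text{and}\qquad
\sigma_f^2=\sum_{p\le x}\frac{f(p)^2}{p}\Big(1-\frac1p\Big).
\]
Choose a positive integer $n\le x$ uniformly at random, and put
\[
Z_f=\frac{f(n)-\mu_f}{\sigma_f},\qquad
\D_f(\Delta)=\mathbb{P}(Z_f\ge\Delta).
\]
The Erd\H{o}s--Kac theorem describes $\D_f(\Delta)$ for fixed $\Delta$.
Asymptotic formulas for growing $\Delta$ go back to Kubilius
\cite{Kubilius} (see also \cite{Maciulis}, \cite{Hwang}). Radziwi\l\l\
\cite{R09}, \cite{R11} determined how much of $f$ can be recovered from
these tails, for functions of the following kind.

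\begin{definition}
The class $\mathcal{C}$ consists of the real strongly additive $f$ with the
following two properties.
\begin{itemize}
\item The values $f(p)$ are bounded.
\item For some $\eta>0$ and some distribution function $\Psi_f$ with
non-zero second moment we have, uniformly in $t\in\mathbb{R}$,
\begin{equation}\label{hyp}
\frac{\#\{p\le x: f(p)\le t\}}{\pi(x)}=\Psi_f(t)+O\big((\log x)^{-\eta}\big).
\end{equation}
\end{itemize}
\end{definition}

Write $m_k(f)=\int t^k\dd\Psi_f(t)$. In \cite{R11} these moments are also
required to be non-negative, which we will not need.

\begin{theorem}\label{main}
Let $f,g\in\mathcal{C}$, and suppose that
$\sigma_f\sim\sigma_g\sim\sigma=\sigma(x)$. As $x\to\infty$, the asymptotic
\begin{equation}\label{compare}
\D_f(\Delta)\sim\D_g(\Delta)
\end{equation}
is valid uniformly for
\begin{enumerate}
\item $1\le\Delta\le o(\sigma^{1/3})$ in all cases, both sides being
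asymptotic to the Gaussian tail;
\item $1\le\Delta\le o(\sigma^{\alpha})$, where $1/3<\alpha<1$, if and only
if $m_k(f)=m_k(g)$ for
$3\le k\le\varrho(\alpha):=\lceil(1+\alpha)/(1-\alpha)\rceil$;
\item $1\le\Delta\le o(\sigma)$ if and only if $\Psi_f=\Psi_g$ outside a
countable set;
\item $1\le\Delta\le\varepsilon\sigma$ with some $\varepsilon>0$ if and
only if $f(p)=g(p)$ for all odd primes $p$ and $f(2)=\pm g(2)$.
\end{enumerate}
\end{theorem}

This is Theorem 1 of \cite{R11}, except that the condition in Part 4 is
printed there as ``$f=g$''. In that form Part 4 is false.

\medskip
\noindent\textbf{Example.} Let $f=\omega$ count the distinct prime factors,
and let $g(2)=-1$ and $g(p)=1$ for odd $p$. Both functions belong to the
class of \cite{R11}, and $\sigma_f=\sigma_g$. Although $f\ne g$, we will see
that \eqref{compare} holds for $1\le\Delta\le\varepsilon\sigma$. The reason
is that $\mathbf{1}_{2\mid n}-\frac12$ is symmetrically distributed. In
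\cite{R11} the value $f(2)$ is read off from the zeros of $1+e^{zf(2)}$, but
these determine only $|f(2)|$.
\medskip

By Theorem \ref{main} this sign change is the only exception. It cannot
occur for positive functions, which are the setting of the earlier version
\cite{R09}.

\begin{corollary}
In Theorem \ref{main}, suppose that $f(2)g(2)\ge0$. Then \eqref{compare}
holds uniformly in some range $1\le\Delta\le\varepsilon\sigma$ if and only
if $f=g$.
\end{corollary}

\subsection{Outline of the proof}

The only earlier proofs that we know are those of \cite{R09} and \cite{R11}.
The shorter one, \cite{R11}, quotes an asymptotic formula of Levin and
Fainleib \cite{LF} for $\sum_{n\le x}e^{zf(n)}$, and the large deviation
theorems of Ma\v{c}iulis \cite{Maciulis} and Hwang \cite{Hwang}. We quote
none of these, and we simplify the argument in three places.

First, an \emph{upper bound} for $\sum_{n\le x}e^{zf(n)}$ near $z=0$ is
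enough. The sum is known at $z=0$, and Cauchy's estimate then supplies all
the precision that we need. No asymptotic constant has to be identified.

Second, we do not expand the rate function into a Cram\'er series. Each of
the two rate functions is a maximum, and testing each at the maximizer of
the other gives
\[
\log\frac{\D_f(\Delta)}{\D_g(\Delta)}
=\Big(\frac{m_k(f)-m_k(g)}{k!}+o(1)\Big)\frac{\Delta^k}{\sigma^{k-2}}+o(1).
\]
Here $\Delta=o(\sigma)$, the second moments are normalized to be $1$, and
$k\ge3$ is the first order at which the moments differ. Both directions of
Parts 2 and 3 follow from this formula, with no Lagrange inversion and no
composition of power series.

Third, in Part 4 we follow Radziwi\l\l\ in passing from the tails to Laplace
transforms and then to the zeros of an Euler product. However, we use only
the \emph{quotient} of the two products, which comes directly from the
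Dirichlet series. Once equal factors are cancelled, the zero nearest to the
origin gives a contradiction. In \cite{R11} a smallest zero is used only for
$p=2$, and the odd primes need an arithmetic argument about perfect powers
of the form $p-1$.

The techniques of Section 2 are classical. Lemmas \ref{identity} and
\ref{mgf} use the integral equation method of Wirsing \cite{Wirsing} and
Levin and Fainleib \cite{LF}; see \cite{GK} for much sharper mean value
estimates. Lemma \ref{tail} is Cram\'er's change of measure \cite{Cramer},
carried out as in \cite{Hwang}, \cite{FMN} and \cite[\S1.3]{MN}.

\medskip
\noindent\textbf{Notation.} We put $L=\log\log x$, and $\Phi$ is the standard
normal distribution function. The symbols $\mathbb{P}$ and $\E$ refer to the
random integer $n\le x$. A statement holds uniformly for
$1\le\Delta\le o(R)$ if it holds uniformly for $1\le\Delta\le R_1(x)$
whenever $R_1=o(R)$. Implied constants may depend on $f$ and $g$.

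\section{Lemmata}

We use the prime number theorem in the form
$\sum_{p\le X}\log p=X+O(X/\log 2X)$, together with the elementary estimates
of Mertens. Esseen's inequality \cite[Ch.~V, \S1]{Petrov} states that a real
random variable with distribution function $V$ and characteristic function
$\varphi$ satisfies
\begin{equation}\label{esseen}
\sup_u|V(u)-\Phi(u/b)|\ll
\int_{-T}^{T}\frac{|\varphi(t)-e^{-b^2t^2/2}|}{|t|}\dd t+\frac1{bT}
\end{equation}
for all $b,T>0$, with an absolute implied constant.

Fix $f\in\mathcal{C}$ with $|f(p)|\le B$, so that $\Psi=\Psi_f$ is carried by
$[-B,B]$. We may assume that $\eta<1$, and we put $\kappa=\eta/4$. Let
$\|F\|$ be the supremum of $|F|$ on $[-B,B]$ plus the total variation of $F$
there. Integrating \eqref{hyp} by parts gives
\[
\sum_{p\le X}\Big(F(f(p))-\int F\dd\Psi\Big)
\ll\|F\|\,X(\log 2X)^{-1-4\kappa}\qquad(X\ge1).
\]
Partial summation and the prime number theorem now show that
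\begin{equation}\label{primes}
\sum_{p\le X}F(f(p))\log p
=X\int F\dd\Psi+O\big(\|F\|\,X(\log 2X)^{-4\kappa}\big),
\end{equation}
and that the series
\begin{equation}\label{series}
\sum_p\frac1{p^s}\Big(F(f(p))-\int F\dd\Psi\Big)
\end{equation}
converges uniformly when $1\le s\le2$ and $\|F\|$ is bounded. Taking $s=1$
and $F(t)=t,\,t^2$, we find constants $c_1,c_2$ such that
\begin{equation}\label{meanvar}
\mu_f=m_1(f)L+c_1+o(1),\qquad \sigma_f^2=m_2(f)L+c_2+o(1).
\end{equation}

Multiplying $f$ by a positive constant does not change $\D_f$, so we assume
that $m_2(f)=1$. Define the entire function
\[
\psi(z)=\psi_f(z)=\int(e^{zt}-1-zt)\dd\Psi(t)
=\frac{z^2}2+\sum_{k\ge3}m_k(f)\frac{z^k}{k!},
\]
and define $\delta_0>0$ by $e^{\delta_0B}=1+\kappa$.

\begin{lemma}\label{identity}
Let $F(t)=e^{zt}$ with $|z|\le\delta_0$, or let $F$ be the indicator function
of a half-line. Uniformly in $F$ and $x\ge2$,
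\[
\frac{\log x}{x}\sum_{n\le x}F(f(n))
=\sum_{m\le x}\frac1m\int F(f(m)+t)\dd\Psi(t)
+O\big((\log x)^{1-3\kappa}\big).
\]
\end{lemma}

\begin{proof}
Put $w(n)=(1+\kappa)^{\omega(n)}$. Then $|F(f(n))|\le w(n)$ and
$\|F(f(n)+\cdot\,)\|\ll w(n)$. Since $w(n)$ is the sum of
$\kappa^{\omega(d)}$ over the squarefree $d\mid n$, we have for $X\le x$
\begin{equation}\label{W}
W(X):=\sum_{n\le X}w(n)\le X\prod_{p\le x}\Big(1+\frac\kappa p\Big)
\ll X(\log x)^\kappa.
\end{equation}
Writing $\log x=\log(x/n)+\sum_{mp^j=n}\log p$, we obtain
\[
\log x\sum_{n\le x}F(f(n))
=\sum_{mp\le x}F(f(m)+f(p))\log p+O\big(x(\log x)^\kappa\big).
\]
Indeed, the terms $\log(x/n)$ contribute at most $\int_1^xW(X)\dd X/X$, and
the terms with $j\ge2$ or $p\mid m$ cause an error
$\ll\sum_{p}\sum_{j\ge2}W(x/p^j)\log p$.

Now apply \eqref{primes} to the sum over $p\le x/m$. This gives the main
term. By \eqref{W}, the errors from $x/2^i<m\le x/2^{i-1}$ add up to
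$O(x(\log x)^\kappa i^{-4\kappa})$, and it remains to sum this over
$1\le i\ll\log x$.
\end{proof}

\begin{lemma}\label{mgf}
There is a $\delta>0$ such that, for $|z|\le\delta$ and $x\ge3$,
\[
M_f(z):=\E e^{z(f(n)-\mu_f)}=\exp\big(L\psi(z)+r_x(z)\big),
\]
where $r_x$ is analytic, $r_x(0)=0$, and $r_x'(z)\ll1$ uniformly in $x$
and $z$.
\end{lemma}

\begin{proof}
Let $|z|\le\delta_0$ and $\rho=\int e^{zt}\dd\Psi(t)$, so that
$|\rho-1|\le\kappa$. Put
\[
S(u)=e^{-u}\sum_{n\le e^u}e^{zf(n)},\qquad
J(u)=\int_0^uS(t)\dd t=\sum_{m\le e^u}\frac{e^{zf(m)}}m-S(u).
\]
For $u\ge1$ we have $S(u)\ll u^\kappa$ by \eqref{W}, so Lemma \ref{identity}
reads
\begin{equation}\label{ode}
uS(u)=\rho J(u)+O(u^{1-3\kappa}).
\end{equation}
Hence $(u^{-\rho}J(u))'\ll u^{-1-2\kappa}$ away from the jumps of $S$.
Integrating from $1$ gives $J(u)\ll|u^\rho|$, and then \eqref{ode} gives
$S(u)\ll|u^{\rho-1}|$.

Take $u=\log x$ and use \eqref{meanvar}. We find that the entire function
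$H(z)=M_f(z)e^{-L\psi(z)}$ is bounded on $|z|\le\delta_0$, uniformly in $x$.
By Cauchy's estimate $H'\ll1$ on $|z|\le\delta_0/2$. As $H(0)=1$, we have
$|H-1|\le1/2$ on a smaller disc independent of $x$, and there we take
$r_x=\log H$.
\end{proof}

For small $y>0$ define
\[
I_f(y)=\max_{v\in\mathbb{R}}\big(vy-\psi(v)\big).
\]
Since $\psi$ is convex and $\psi'(v)=v+O(v^2)$ near $0$, the maximum is
attained at the solution $v_f=y+O(y^2)$ of $\psi'(v)=y$. In particular
$I_f(y)=y^2/2+O(y^3)$. We also put
\[
G(\lambda)=\int_0^\infty e^{-\lambda u}\dd\Phi(u)
=e^{\lambda^2/2}\big(1-\Phi(\lambda)\big).
\]
The integral shows that $G(\lambda)\asymp1/\lambda$ and
$G'(\lambda)\ll1/\lambda^2$ for $\lambda\ge1/2$.

\begin{lemma}\label{tail}
There is a $c>0$ such that, uniformly for $1\le\Delta\le c\sqrt L$,
\[
\D_f(\Delta)=G(\Delta)\exp\big(-LI_f(y)+O(y)\big),
\qquad\text{where } y=\Delta/\sqrt L.
\]
\end{lemma}

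\begin{proof}
Put $v=v_f$ and $Y=f(n)-\mu_f-\Delta\sigma_f$. Let $\mathbb{Q}$ be the
probability measure with density $e^{vY}/\E e^{vY}$ with respect to
$\mathbb{P}$. Then
\begin{equation}\label{tilt}
\D_f(\Delta)=\E e^{vY}\cdot
\E_{\mathbb{Q}}\big(e^{-vY}\mathbf{1}_{Y\ge0}\big).
\end{equation}
By \eqref{meanvar} we have $\Delta\sigma_f=Ly+O(y)$. So by Lemma \ref{mgf}
the first factor is $\exp(-LI_f(y)+O(y))$.

Let $b^2=L\psi''(v)=L(1+O(y))$. Since $\psi'(v)=y$, Lemma \ref{mgf} and
Taylor's formula give, for $|t|\le\delta/2$,
\[
\E_{\mathbb{Q}}e^{itY}=e^{-it\Delta\sigma_f}\frac{M_f(v+it)}{M_f(v)}
=\exp\Big(-\frac{b^2t^2}2+O\big(|t|+L|t|^3\big)\Big).
\]
If $c$ and $T$ are small enough constants, then for $|t|\le T$ this differs
from $e^{-b^2t^2/2}$ by $O((|t|+L|t|^3)e^{-Lt^2/4})$. Thus \eqref{esseen}
yields
\[
\mathbb{Q}(Y\le u)=\Phi(u/b)+O(L^{-1/2})
\]
uniformly in $u$. The function $e^{-vu}\mathbf{1}_{u\ge0}$ has total
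variation $2$, so the second factor in \eqref{tilt} is $G(vb)+O(L^{-1/2})$.
Finally $vb=\Delta(1+O(y))$ and $L^{-1/2}=y/\Delta$. The second factor is
therefore $G(\Delta)+O(y/\Delta)=G(\Delta)(1+O(y))$.
\end{proof}

\section{Proof of the structure theorem}

By \eqref{meanvar}, the hypothesis $\sigma_f\sim\sigma_g$ says that
$m_2(f)=m_2(g)$. After multiplying $f$ and $g$ by the same positive constant
we may assume that both moments equal $1$. The assertions of the theorem
depend only on the order of magnitude of $\sigma$, so we take
$\sigma=\sqrt L$. As before, $y=\Delta/\sigma$.

\subsection{The range $1\le\Delta\le o(\sigma^\alpha)$}

\begin{proof}[Proof of Parts 1 and 2]
We have $LI_f(y)=\Delta^2/2+O(\Delta^3/\sigma)$. So Lemma \ref{tail} gives
$\D_f(\Delta)\sim1-\Phi(\Delta)$ for $1\le\Delta\le o(\sigma^{1/3})$, and
likewise for $g$. This is Part 1.

If $m_k(f)=m_k(g)$ for all $k\ge3$, then $\psi_f=\psi_g$ and $I_f=I_g$. By
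Lemma \ref{tail}, \eqref{compare} then holds for $1\le\Delta\le o(\sigma)$.

Otherwise let $k\ge3$ be least with $m_k(f)\ne m_k(g)$. Then
\[
\psi_f(v)-\psi_g(v)=dv^k+O(v^{k+1}),\qquad d=\frac{m_k(f)-m_k(g)}{k!}\ne0.
\]
The inequalities $I_g(y)\ge v_fy-\psi_g(v_f)$ and
$I_f(y)\ge v_gy-\psi_f(v_g)$ can be written as
\[
\psi_f(v_f)-\psi_g(v_f)\le I_g(y)-I_f(y)\le\psi_f(v_g)-\psi_g(v_g).
\]
As $y\to0$ we have $v_f\sim v_g\sim y$, and hence $I_g(y)-I_f(y)\sim dy^k$.
By Lemma \ref{tail}, uniformly for $1\le\Delta\le o(\sigma)$,
\[
\log\frac{\D_f(\Delta)}{\D_g(\Delta)}
=(d+o(1))\frac{\Delta^k}{\sigma^{k-2}}+o(1).
\]
Thus \eqref{compare} holds for $1\le\Delta\le o(\sigma^{1-2/k})$ and fails at
$\Delta=\sigma^{1-2/k}$. It therefore holds for
$1\le\Delta\le o(\sigma^\alpha)$ exactly when $\alpha\le1-2/k$. This is
equivalent to $k-1\ge(1+\alpha)/(1-\alpha)$, that is, to
$k>\varrho(\alpha)$. Part 2 follows.
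\end{proof}

\subsection{The range $1\le\Delta\le o(\sigma)$}

\begin{proof}[Proof of Part 3]
We have just seen that \eqref{compare} holds in this range if and only if
$m_k(f)=m_k(g)$ for all $k\ge2$. By the Weierstrass approximation theorem,
this means that the compactly supported measures $t^2\dd\Psi_f$ and
$t^2\dd\Psi_g$ are equal. Equivalently, $\mathrm{d}\Psi_f$ and
$\mathrm{d}\Psi_g$ agree on $\mathbb{R}\setminus\{0\}$. Both have total mass
$1$, so this happens exactly when they are the same measure.
\end{proof}

\subsection{The range $1\le\Delta\le\varepsilon\sigma$}

\begin{proof}[Proof of necessity in Part 4]
Suppose that \eqref{compare} holds uniformly for
$1\le\Delta\le\varepsilon\sigma$. By Part 3, $f$ and $g$ have the same $\Psi$
and the same $\psi$. Fix $v>0$ so small that $2v$ lies inside the disc of
Lemma \ref{mgf} for both functions, and that $\psi(2v)<\varepsilon v$. Put
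$\lambda=v\sigma_f$. For $h=f,g$ we have
\[
\int_{-\infty}^{\infty}\lambda e^{\lambda\Delta}\D_h(\Delta)\dd\Delta
=\E e^{\lambda Z_h}=M_h(\lambda/\sigma_h)=e^{(\psi(v)+o(1))L},
\]
and $\psi(v)>0$. The range $\Delta<1$ contributes at most
$e^\lambda=e^{o(L)}$ to the integral. Since
$\D_h(\Delta)\le e^{-2\lambda\Delta}\,\E e^{2\lambda Z_h}$, the range
$\Delta>\varepsilon\sigma$ contributes at most
\[
e^{-\lambda\varepsilon\sigma}\,\E e^{2\lambda Z_h}
=e^{(\psi(2v)-\varepsilon v+o(1))L}=o(1).
\]
Both ranges are negligible, so \eqref{compare} implies that
$M_f(v)\sim M_g(v\sigma_f/\sigma_g)$.

By \eqref{meanvar} there are constants $\beta,\gamma$ with
$\sigma_f/\sigma_g=1+(\beta+o(1))/L$ and $\mu_f-\mu_g\to\gamma$. Lemma
\ref{mgf} gives $M_g(v\sigma_f/\sigma_g)\sim e^{\beta v\psi'(v)}M_g(v)$.
Hence
\begin{equation}\label{sums}
\sum_{n\le x}e^{vf(n)}\sim K(v)\sum_{n\le x}e^{vg(n)},
\qquad K(z):=e^{\gamma z+\beta z\psi'(z)}.
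\end{equation}
The function $K$ is entire and has no zeros.

For $s>1$ and $h=f,g$ we have
\[
s\int_1^\infty\Big(\sum_{n\le x}e^{vh(n)}\Big)\frac{\mathrm{d}x}{x^{s+1}}
=\sum_{n\ge1}\frac{e^{vh(n)}}{n^s}
=\prod_p\frac{p^s-1+e^{vh(p)}}{p^s-1}.
\]
This tends to infinity as $s\downarrow1$, because $e^{vh(p)}\asymp1$. So any
bounded range of $x$ is negligible, and by \eqref{sums} the quotient of the
two products tends to $K(v)$. For $|z|\le R$, $1\le s\le2$ and $p>p_0(R)$,
\[
\log\frac{p^s-1+e^{zf(p)}}{p^s-1+e^{zg(p)}}
=\frac{e^{zf(p)}-e^{zg(p)}}{p^s}+O_R(p^{-2}).
\]
By \eqref{series}, the sum of these logarithms converges uniformly in $z$
and $s$. We may therefore put $s=1$ in the quotient, and obtain
\begin{equation}\label{product}
\prod_p\frac{p-1+e^{zf(p)}}{p-1+e^{zg(p)}}=K(z)
\end{equation}
for all small $z=v>0$. In the disc $|z|<R$ the product over $p>p_0(R)$ is
analytic and has no zeros. So the left side is meromorphic in $\mathbb{C}$,
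and \eqref{product} holds identically.

Call an odd prime $p$ \emph{bad} if $f(p)\ne g(p)$, and call $2$ bad if
$|f(2)|\ne|g(2)|$. At any other prime the factor in \eqref{product} is $1$ or
$e^{zf(2)}$. Hence the product over the bad primes has neither zeros nor
poles. The function $p-1+e^{za}$ has no zeros if $a=0$, and for real $a\ne0$
its zeros are
\[
\frac{\log(p-1)+(2j+1)\pi i}{a},\qquad j\in\mathbb{Z}.
\]

Suppose that there is a bad prime. Then the numerators and denominators at
the bad primes have at least one zero between them, and only finitely many
in any disc. Let $z_0$ be one of least modulus. It has to cancel, so it is a
zero of the numerator at a bad prime $p$ and of the denominator at a bad
prime $q$. By minimality,
\[
z_0=\frac{\log(p-1)\pm\pi i}{f(p)}=\frac{\log(q-1)\pm\pi i}{g(q)}
\]
for some choice of the two signs. The imaginary parts give $|f(p)|=|g(q)|$.
The real parts then give $p=q$, and also $f(p)=g(p)$ if $p>2$. So $p$ is not
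bad, a contradiction.
\end{proof}

\begin{proof}[Proof of sufficiency in Part 4]
There is nothing to prove if $f=g$. Suppose then that $f(2)=a=-g(2)$ and that
$f(p)=g(p)$ for odd $p$. Let $h\in\mathcal{C}$ have $h(2)=0$ and $h(p)=f(p)$
for odd $p$, and put $N(x,t)=\#\{n\le x:h(n)\ge t\}$. Apply Lemma
\ref{identity} to $h$ and $F=\mathbf{1}_{[t,\infty)}$, at $x$ and at $x/2$.
The two main terms differ by at most $\sum_{x/2<m\le x}1/m\ll1$. Hence,
uniformly in $t$,
\[
N(x/2,t)=\tfrac12N(x,t)+O(xe^{-3\kappa L}).
\]
Since $h(2m)=h(m)$, the left side counts the even $n\le x$ with $h(n)\ge t$.
By subtraction, the same estimate holds for the odd ones.

Now $\sigma_f=\sigma_g$, and
\begin{align*}
f(n)-\mu_f&=h(n)-\mu_h+(-1)^na/2,\\
g(n)-\mu_g&=h(n)-\mu_h-(-1)^na/2.
\end{align*}
Put $t=\mu_h+\Delta\sigma_f$ and split the integers by parity. We find that
$\D_f(\Delta)$ and $\D_g(\Delta)$ are both equal to
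\[
\frac{N(x,t-a/2)+N(x,t+a/2)}{2\lfloor x\rfloor}+O(e^{-3\kappa L}).
\]
If $\varepsilon$ is small enough, Lemma \ref{tail} gives
$\D_f(\Delta)\gg L^{-1/2}e^{-\varepsilon^2L}\gg e^{-\kappa L}$ for
$1\le\Delta\le\varepsilon\sigma$. Therefore \eqref{compare} holds uniformly
in this range.
\end{proof}

\end{document}
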